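# Optimal Rates for Recovering Riemannian Distances from Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample $n$ points from an unknown closed Riemannian $d$-manifold of bounded curvature, and join each pair independently with probability $s\,p(\text{distance})$. Huang, Jiradilok and Mossel recovered the distances from this graph with error about $(sn)^{-1/(d+2)}$, and later $(sn)^{-2/(d+5)}$, against a lower bound of about $n^{-6/(d+2)}$.

We determine the optimal root-mean-square error in their model, up to logarithmic factors, in every dimension $d\ge2$ and at every sparsity. For distances in the range where $p$ is invertible, it is $(sn)^{-1/2}+(sn^2)^{-2/(d+3)}$. If the sampling density is bounded above, it is $(sn)^{-1/2}+(sn^2)^{-5/(2d+10)}$. The main step is geometric: the manifolds of bounded curvature, injectivity radius and diameter have Gromov–Hausdorff $\varepsilon$-entropy $\varepsilon^{-\max\{2d/5,\,(d-1)/2\}}$, up to logarithmic factors. We also improve both known bounds for the maximal error. Our estimators are not computationally efficient.

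## 1. Introduction

In a soft random geometric graph, vertices have hidden positions and each potential edge is a one-bit noisy measurement of a distance. When the underlying space is unknown, one must learn the space together with the positions. We ask how accurately this can be done.

Fefferman, Ivanov, Lassas and Narayanan [FILN20] reconstructed a manifold from intrinsic distances with additive noise. Huang, Jiradilok and Mossel treated random geometric graphs, first on embedded manifolds [HJM24] and then with intrinsic distances [HJM25]. Fefferman, Marty and Ren [FMR25] allowed an unknown link function. We use the model of [HJM25], for which the following is known.

**Theorem** ([HJM25, HJM26a]). *Up to logarithmic factors:*

1. *If $s\gg n^{-1/2}\log n$, all distances can be recovered with error $(sn)^{-1/(d+2)}$.*
2. *Given a coarse clustering of the vertices, the error can be reduced to $(sn)^{-2/(d+5)}$.*
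3. *No method achieves maximal error below $n^{-6/(d+2)}$.*

For general metric measure spaces with the same lower volume growth, the order $(sn)^{-1/(d+2)}$ is optimal [HJM26b]. Any gain beyond it must therefore come from the geometry. To our knowledge, the literature contains no matching bounds under a curvature assumption, in any dimension, for either the maximal or the mean-square error.

### 1.1. Our contributions and comparison to prior work

**Theorem A** (Informal). *Up to logarithmic factors, the optimal root-mean-square error in the model of [HJM25] is*
$$(sn)^{-1/2}+(sn^2)^{-2/(d+3)}.$$
*For sampling measures with bounded density, the second exponent becomes $5/(2d+10)$.*

- **Matching bounds.** For dense graphs the two rates are $n^{-\min\{1/2,\,4/(d+3)\}}$ and $n^{-\min\{1/2,\,5/(d+5)\}}$. The term $(sn)^{-1/2}$ is unavoidable even on a known flat torus. So not knowing the manifold costs only logarithms when $d\le5$, and can cost a power of $n$ when $d\ge6$.
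- **No extra regularity.** We assume no bounds on derivatives of the curvature. The link is only Lipschitz, and every $s\ge1/n$ is allowed.
- **Entropy.** Specifying a $C^2$ metric tensor to accuracy $\varepsilon$ takes about $\varepsilon^{-d/2}$ bits. We show that its distance function takes polynomially fewer, and we find the exponent.
- **Maximal error.** For dense graphs we improve the upper bound from $n^{-2/(d+5)}$ to $n^{-2/(d+2)}$, and the lower bound from $n^{-6/(d+2)}$ to $n^{-1/2}+n^{-4/(d+4)}$. Our bounds match whenever $sn\le n^{2/d}$, which is always the case on surfaces.

These results are information-theoretic. The algorithms of [HJM25, HJM26a] run in polynomial time, whereas ours search a large finite set. As in [HJM25], the link is known. The optimal maximal error remains undetermined here when $sn>n^{2/d}$.

### 1.2. Formal definitions and statements

**Assumption 1.1** (Manifold). Fix $d\ge2$ and $0<r_0\le R_0$. Let $\mathcal M$ be the class of closed, connected, smooth Riemannian $d$-manifolds with $|\sec|\le r_0^{-2}$, injectivity radius at least $r_0$, and diameter at most $R_0$. We write $|xy|$ for geodesic distance.

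**Assumption 1.2** (Link). The known function $p:[0,\infty)\to[0,1]$ is non-increasing and $L_p$-Lipschitz, and $|p(a)-p(b)|\ge\ell_p|a-b|$ on $[0,r_p]$, where $\ell_p,r_p>0$.

**Assumption 1.3** (Sampling measure). Let $\mathcal P$ consist of the pairs $(M,\mu)$, where $M\in\mathcal M$ and $\mu$ is a probability measure with $\mu(B(x,r))\ge c_\mu r^d$ for all $x$ and all $r\le r_0$. Let $\mathcal P_{\rm bd}$ be the subclass where also $\mu\le C_\mu\,\mathrm{vol}$.

**Definition 1.4** (Graph and risks). Let $X_1,\dots,X_n$ be independent with law $\mu$, and put $D_{ij}=|X_iX_j|$. Given the points, we observe independent variables $Y_{ij}\sim\mathrm{Bernoulli}(s\,p(D_{ij}))$ for $i<j$, where $s\in[1/n,1]$ is known. Write $N=sn^2$ and $\bar t=\min\{t,r_p\}$. For a class $\mathcal Q$, set
$$\mathcal R_2(\mathcal Q)^2=\inf_{\hat D}\sup_{\mathcal Q}\binom n2^{-1}\sum_{i<j}\mathbb E(\hat D_{ij}-\bar D_{ij})^2,\qquad \mathcal R_\infty(\mathcal Q)=\inf_{\hat D}\sup_{\mathcal Q}\mathbb E\max_{i<j}|\hat D_{ij}-D_{ij}|,$$
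where $\hat D$ ranges over all functions of the graph.

We truncate in $\mathcal R_2$ because $p$ may be constant beyond $r_p$. The truncation has no effect if $p$ is bi-Lipschitz on $[0,R_0]$, as in [HJM24, FMR25].

Constants $C,c>0$ depend only on the parameters in the three assumptions. Throughout, $n$ is large and $\varepsilon$ is small. The lower bounds need the classes to contain our examples, so for them we take $r_0$, $c_\mu$ and $1/C_\mu$ small enough in terms of $d,R_0,r_p$.

**Theorem 1.5** (Minimax rates). *Let $\delta=(sn)^{-1/2}+N^{-2/(d+3)}$ and $\delta_{\rm bd}=(sn)^{-1/2}+N^{-5/(2d+10)}$. Then*
$$c\,\delta\le\mathcal R_2(\mathcal P)\le(\log n)^C\delta,\qquad c\,\delta_{\rm bd}\le\mathcal R_2(\mathcal P_{\rm bd})\le(\log n)^C\delta_{\rm bd}.$$

Let $H(\varepsilon)$ be the logarithm of the smallest size of an $\varepsilon$-net of $\mathcal M$ in the Gromov–Hausdorff distance.

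**Theorem 1.6** (Entropy). *With $\beta=\max\{2d/5,\,(d-1)/2\}$,*
$$\frac{c\,\varepsilon^{-\beta}}{\log(1/\varepsilon)}\le H(\varepsilon)\le\varepsilon^{-\beta}\log^C(1/\varepsilon).$$

**Theorem 1.7** (Maximal error).
$$c\big[(sn)^{-1/2}+N^{-2/(d+4)}\big]\le\mathcal R_\infty(\mathcal P)\le C\log n\,\big[(sn)^{-1/2}+N^{-1/(d+2)}\big].$$

In particular, for dense graphs with $d\ge5$, the rate of Theorem 1.5 cannot hold for all pairs simultaneously.

### 1.3. Ideas from the proof

*Fitting a whole manifold.* Earlier estimators average edges near the two target vertices. We instead fit a manifold and all positions by least squares, as is done for graphons [GLZ15, KTV17]. The squared error is about $\varepsilon^2+(H(\varepsilon)+n)/N$, so the problem becomes one of counting manifolds.

*Distances only see line integrals.* The part of the metric at wavelength $w$ has $w^{-d}$ coefficients of size $w^2$. A geodesic meets only $1/w$ of them. By Maurey's random approximation method [Pis81], about $\min\{w^{5-d}\varepsilon^{-2},w^{-d}\}$ bits determine the integrals of this part along polynomially many given curves. Maximizing over $w\ge\sqrt\varepsilon$ gives $\varepsilon^{-\beta}$.

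*The geodesics are not given.* They depend on the metric, and a curvature bound does not make this nonlinear effect lower order. We therefore first encode the geodesic flow, one binary digit at a time. Each digit is read from integrals of the Christoffel symbols along the curves found at the previous stage.

*Bounded density.* Here we may ignore the few geodesics that run along wavefronts of the metric. We make this precise with a velocity averaging lemma for rough geodesic flows.

*Lower bounds.* We arrange $w^{-(d-1)}$ pairs of points whose geodesics pass through disjoint tubes of width $w$, so that each distance can be changed separately by $w^2$. For bounded density we use independent bumps, whose effects along a geodesic add up to $w^{5/2}$.

*Outline of the paper.* Sections 2 and 3 set up least squares and charts. Sections 4 and 5 prove the entropy upper bounds. Sections 6 and 7 construct the estimators. Appendix A contains auxiliary geometry, and Appendix B contains all lower bounds.

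## 2. Basic notions and least squares

Let $B_t$ be the ball of radius $t$ about $0$ in $\mathbb R^d$. By Bishop–Gromov comparison, each $M\in\mathcal M$ has an $\varepsilon$-net with at most $C\varepsilon^{-d}$ points. We fix one and call it the *grid* of $M$. Assumption 1.2 gives
$$\ell_p|\bar a-\bar b|\le|p(a)-p(b)|\le L_p|a-b|.\tag{2.1}$$

For a set $\mathcal B$ of vertex pairs, put $\|f\|_{\mathcal B}^2=|\mathcal B|^{-1}\sum_{e\in\mathcal B}f_e^2$. A *dictionary* is a finite set $\mathcal N\subset[0,\infty)^{\mathcal B}$. Its *least squares fit* is $\hat D=\bar f$, where $f\in\mathcal N$ minimizes $\sum_{e\in\mathcal B}(Y_e-sp(f_e))^2$.

**Lemma 2.1.** *Condition on the points, and let $\mathcal B$ and $\mathcal N$ be fixed. With probability at least $1-e^{-t}$,*
$$\|\hat D-\bar D\|_{\mathcal B}^2\le C\min_{f\in\mathcal N}\|f-D\|_{\mathcal B}^2+C\,\frac{\log|\mathcal N|+t}{s|\mathcal B|}.$$

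*Proof.* Let $\theta,\hat\theta,\theta^*$ be the images under $p$ of $D$, of the minimizer, and of a best approximation to $D$ in $\mathcal N$. In the Euclidean norm, minimality gives
$$s|\hat\theta-\theta|^2\le s|\theta^*-\theta|^2+2\langle Y-s\theta,\hat\theta-\theta^*\rangle.$$
Put $x=\log|\mathcal N|+t$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-t}$ the last term is at most
$$2\sqrt{2sx}\,|\hat\theta-\theta^*|+2x\le\tfrac s4|\hat\theta-\theta^*|^2+10x.$$
Hence $|\hat\theta-\theta|^2\le3|\theta^*-\theta|^2+20x/s$. Apply (2.1). ∎

## 3. Charts and gluing

We use Anderson's harmonic radius estimate [And90] (see also [Pet16, Chapter 11]). It holds under a two-sided Ricci bound and a lower bound on the injectivity radius. After multiplying all metrics in $\mathcal M$ by one constant, which we do in Sections 3–5, it reads as follows.

**Fact 3.1.** *Every $x\in M\in\mathcal M$ is the centre of a harmonic coordinate chart $\phi:B_{100}\to M$ in which $0.9|v|\le|v|_g\le1.1|v|$ and $\|g\|_{C^{1,1/2}}\le C$.*

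In particular $B(x,0.9t)\subset\phi(B_t)\subset B(x,1.1t)$ for $t<100$.

For each $M$, fix a maximal $1$-separated set $\{x_a\}$, which has at most $C$ points, and charts $\phi_a$ centred there. Call $a,b$ *neighbours* if $|x_ax_b|\le10$. The transition map $\tau_{ba}=\phi_b^{-1}\phi_a$ then sends $B_{10}$ into $B_{24}$. Extend the chart metrics to $\mathbb R^d$ by
$$g_a=\chi\,\phi_a^*g+(1-\chi)I,$$
where $\chi$ is a fixed cutoff equal to $1$ on $B_{10}$ and supported in $B_{11}$. Write $\operatorname{dist}_g$ for the distance of a metric $g$ on $\mathbb R^d$. Minimizing $g_a$-geodesics between points of $B_3$ stay in $B_{10}$.

Let $\sum_{j\ge0}P_j$ be a Littlewood–Paley decomposition, with $P_j$ supported on frequencies $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. Put $g^{(J)}=\sum_{j\le J}P_jg$ and $\omega(t)=t\log(e+1/t)$. The next lemma is proved in Appendix A.

**Lemma 3.2.** *We have $\|\tau_{ba}\|_{C^{2,1/2}(B_9)}\le C$. For $j,J\ge1$,*
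$$\|P_jg_a\|_{L^\infty}+\|P_jg_a\|_{L^2}\le C4^{-j},\qquad\|g_a-g_a^{(J)}\|_{L^\infty}\le C4^{-J},\qquad\|g_a^{(J)}\|_{C^2}\le CJ.$$
*Moreover $|\nabla g_a(x)-\nabla g_a(y)|\le C\omega(|x-y|)$.*

**Definition 3.3.** Two manifolds $M,M'$ are *$\varepsilon$-matched* if they have the same number of charts, the same neighbour relation, and $|\tau_{ba}-\tau'_{ba}|\le\varepsilon$ on $B_9$. Points $x\in M$ and $x'\in M'$ then *correspond* if $x=\phi_a(z)$ and $x'=\phi'_a(z)$ for some $a$ and some $z\in B_2$.

Every point of either manifold corresponds to a point of the other. A bounded subset of $C^{2,1/2}(B_9)$ has sup-norm entropy at most $C\varepsilon^{-2d/5}$ [KT59]. So $\mathcal M$ splits into at most $\exp(C\varepsilon^{-2d/5})$ classes of mutually $\varepsilon$-matched manifolds.

Given $x,y\in M$, cut a minimizing geodesic between them into $m_0=\lceil R_0\rceil$ equal pieces. The $k$-th piece starts within distance $1$ of some $x_{a_k}$. In the chart $\phi_{a_k}$ it is a curve $\gamma_k$ that starts in $B_2$ and stays in $B_3$. Let $z_k,\tilde z_k$ be its endpoints.

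**Lemma 3.4** (Gluing). *If $M,M'$ are $\varepsilon$-matched and $x',y'$ correspond to $x,y$, then*
$$|x'y'|\le C\varepsilon+\sum_{k=1}^{m_0}\operatorname{dist}_{g'_{a_k}}(z_k,\tilde z_k).$$

*Proof.* Suppose $\phi_a(z)=\phi_b(\tilde z)$ with $z,\tilde z\in B_3$. Then $a,b$ are neighbours. The points $\phi'_a(z)=\phi'_b(\tau'_{ba}z)$ and $\phi'_b(\tilde z)=\phi'_b(\tau_{ba}z)$ are therefore within $2\varepsilon$ of each other. Apply this at the $m_0+1$ changes of chart, and use the triangle inequality in $M'$. ∎

## 4. The Gromov–Hausdorff entropy

Call a $C^1$ curve $\sigma:[0,T]\to B_{20}$, with $T\le1$, *straight* if $\langle\dot\sigma,e\rangle\ge1/4$ for some unit vector $e$. Such a curve spends time at most $Cw$ in any cube of side $w$.

**Lemma 4.1** (Encoding line integrals). *Let $k\in\{1,2\}$, $A,Q\ge2$ and $0<\eta<1/2$. Put $\beta_k=\max\{\frac{d-1}k,\frac{2d}{2k+1}\}$. For $q\le Q$, let*
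$$\Lambda_q(f)=\int f(\sigma_q(t))\,a_q(t)\,dt,$$
*where $\sigma_q$ is straight and $|a_q|\le9$. Then $\{f:\|f\|_{C^k(\mathbb R^d)}\le A\}$ splits into at most*
$$\exp\big((A\log(Q/\eta))^C\eta^{-\beta_k}\big)$$
*classes, on each of which every $\Lambda_q$ varies by at most $\eta$.*

*Proof.* *Decomposition.* Let $f_j$ be the piecewise multilinear interpolant of $f$ on $2^{-j}\mathbb Z^d\cap[-32,32]^d$, and let $f_{-1}=0$. With $w=2^{-j}$, we have $|f-f_j|\le CAw^k$ on this cube. Hence
$$f_j-f_{j-1}=\sum_zc_z\psi_z,\qquad|c_z|\le CAw^k,$$
where the $\psi_z$ are the $Z\le Cw^{-d}$ hat functions of level $j$. They satisfy $|\Lambda_q(\psi_z)|\le Cw$ and $\sum_z|\Lambda_q(\psi_z)|\le C$.

Choose $J$ with $A2^{-Jk}\asymp\eta$ so that $|\Lambda_q(f-f_J)|\le\eta/4$ for all $f$ and $q$. Then $Aw^k\ge c\eta$ for $j\le J$. Put $\eta'=\eta/(4J+4)$.

*Random rounding.* Fix $j\le J$ and let
$$\Delta=\frac{c_1\eta'^2}{Aw^{k+1}\log Q},$$
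with $c_1$ small. Independently round each $c_z$ to one of the two adjacent multiples $\hat c_z$ of $\Delta$, so that $\mathbb E\hat c_z=c_z$. Then $\mathbb E|\hat c_z|=|c_z|$ and $\operatorname{Var}\hat c_z\le\Delta|c_z|$.

The sum $\sum_z(\hat c_z-c_z)\Lambda_q(\psi_z)$ has variance at most $C\Delta Aw^{k+1}=Cc_1\eta'^2/\log Q$. Its terms are bounded by $C\Delta w\le Cc_1\eta'/\log Q$. By Bernstein's inequality, with probability at least $3/4$ all $Q$ sums are at most $\eta'$ in absolute value. By Markov's inequality, with probability at least $1/2$,
$$\sum_z|\hat c_z|/\Delta\le m:=CA^2(\log Q)\,w^{2k+1-d}\eta'^{-2}.$$
Fix an outcome with both properties. The integer vectors $(\hat c_z/\Delta)_z$, for $j\le J$, form the *code* of $f$. The code determines every $\Lambda_q(f)$ to within $\eta/2$.

*Counting codes.* At most $\min\{(2Z+1)^m,(2m+1)^Z\}$ vectors in $\mathbb Z^Z$ have $\ell^1$ norm at most $m$. It thus suffices to show that
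$$\min\{w^{2k+1-d}\eta^{-2},\,w^{-d}\}\le CA^C\eta^{-\beta_k}.$$
If $d\ge2k+1$, insert $w^k\ge c\eta/A$ in the first term. Otherwise take the geometric mean of the two terms with weight $d/(2k+1)$ on the first, which equals $\eta^{-2d/(2k+1)}$. ∎

For $A\ge2$, let $\mathcal G_A$ be the set of smooth metrics on $\mathbb R^d$ with $\frac12I\le g\le2I$ and $\|g\|_{C^2}\le A$.

**Proposition 4.2.** *The set $\mathcal G_A$ splits into at most $\exp((A\log(1/\varepsilon))^C\varepsilon^{-\beta})$ classes, within each of which $|\operatorname{dist}_g-\operatorname{dist}_{g'}|\le CA^3\varepsilon$ on $B_3\times B_3$.*

*Proof.* Write the geodesic equation as $\ddot\gamma=F_g(\gamma,\dot\gamma)$, where $F_g^k(x,v)=-\Gamma^k_{ij}(x)v^iv^j$. We have $\|\Gamma\|_{C^1}\le CA^2$.

Let $\ell=cA^{-2}$ with $c$ small. For $|x|\le10$ and $\frac12\le|v|\le2$, let $\gamma^g_{x,v}$ be the geodesic on $[0,\ell]$ with initial data $(x,v)$. Its velocity stays within $1/10$ of $v$, so it is straight.

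*Encoding the flow.* For $r=1,\frac12,\frac14,\dots$ we construct successively finer partitions such that, within each class,
$$|\dot\gamma^g_{x,v}(t)-\dot\gamma^{g'}_{x,v}(t)|\le r\quad\text{for all }x,v,t.\tag{4.1}$$
For $r=1$ the trivial partition works.

Given a class satisfying (4.1), fix one member and call its geodesics $\sigma_{x,v}$. For $g$ in the class, put
$$\Lambda_{x,v,t}(g)=\int_0^tF_g(\sigma_{x,v},\dot\sigma_{x,v}).$$
Since $F_g$ is $CA^2$-Lipschitz for velocities in $B_3$, (4.1) gives
$$|\dot\gamma^g_{x,v}(t)-v-\Lambda_{x,v,t}(g)|\le CA^2\ell r\le r/8.$$
Split the class so that every $\Lambda_{x,v,t}$ varies by at most $r/4$ on each part. Then (4.1) holds on each part with $r/2$ in place of $r$.

By Gronwall's inequality, $\Lambda_{x,v,t}(g)$ is $CA^2$-Lipschitz in $(x,v,t)$. It therefore suffices to control $(A/r)^C$ triples. Apply Lemma 4.1 to each Christoffel symbol, with $k=1$ and $\eta=cr$. The logarithm of the number of parts is at most $(A\log(2/r))^Cr^{-\beta_1}$.

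We stop at the first $r\le\sqrt\varepsilon$. Since $\beta_1\le2\beta$, the total number of classes is within the stated bound.

*Encoding energies.* Take one of the resulting classes, with reference geodesics $\sigma_{x,v}$. Consider the straight curves
$$\tilde\sigma(t)=\sigma_{x,v}(t)+tb,\qquad0\le t\le T\le\ell,\quad|b|\le r.$$
The energy $E_g(\tilde\sigma)=\int_0^Tg(\dot{\tilde\sigma},\dot{\tilde\sigma})$ is linear in $g$ and $CA^2$-Lipschitz in $(x,v,b,T)$. Apply Lemma 4.1 with $k=2$ to the entries of $g$, and split the class so that each such energy varies by at most $\varepsilon$. Since $\beta_2=\beta$, the count remains within the stated bound.

*Comparing distances.* Let $g,g'$ lie in one final class, and let $\gamma=\gamma^g_{x,v}$ have unit speed on $[0,T]$. By (4.1), some $b$ with $|b|\le r$ gives $\tilde\sigma$ the same endpoints as $\gamma$. The two curves and their velocities differ by at most $2r$. The first variation of $E_g$ vanishes at $\gamma$, so Taylor's formula gives $E_g(\tilde\sigma)\le T+CAr^2$. Hence
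$$\operatorname{dist}_{g'}(\gamma(0),\gamma(T))\le\tfrac12\big(T+E_{g'}(\tilde\sigma)\big)\le T+CA\varepsilon.$$
A minimizing $g$-geodesic between points of $B_3$ stays in $B_9$ and consists of at most $C/\ell$ such pieces. Sum over the pieces, then exchange $g$ and $g'$. ∎

*Proof of the upper bound in Theorem 1.6.* Choose $J$ with $4^{-J}\asymp\varepsilon$. By Lemma 3.2, $g_a^{(J)}\in\mathcal G_A$ with $A=C\log(1/\varepsilon)$. Its distances on $B_3$ are within $C\varepsilon$ of those of $g_a$.

Refine the partition into $\varepsilon$-matched classes by recording the class of each $g_a^{(J)}$ in Proposition 4.2. This gives at most $\exp(\varepsilon^{-\beta}\log^C(1/\varepsilon))$ classes. For $M,M'$ in one class, Lemma 3.4 gives $|x'y'|\le|xy|+CA^3\varepsilon$ for corresponding points, and the same holds with $M,M'$ exchanged. So their Gromov–Hausdorff distance is at most $C\varepsilon\log^3(1/\varepsilon)$. Decreasing $\varepsilon$ by a logarithmic factor finishes the proof. ∎

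## 5. The mean-square entropy

For smooth metrics, integration along short geodesics gains half a derivative. We need this with constants that use only Lemma 3.2. The proof adapts the commutator method for kinetic equations of Jabin, Lin and Tadmor [JLT20]; see also [AL20].

Fix a chart metric $g_a$, with geodesics $\gamma_{x,v}$, and put $\Omega=B_2\times B_2$. For a symmetric $2$-tensor $h$ and $T\le1$, define
$$I_Th(x,v)=\int_0^Th_{\gamma_{x,v}(t)}\big(\dot\gamma_{x,v}(t),\dot\gamma_{x,v}(t)\big)\,dt.$$

**Lemma 5.1** (Averaging). *Let $\lambda=2^j$ with $j\ge1$. If $\hat h$ is supported in $\mathcal A=\{\lambda/2\le|\xi|\le2\lambda\}$, then*
$$\|I_Th\|_{L^2(\Omega)}^2\le Cj\lambda^{-1}\|h\|_{L^2}^2.$$

*Proof.* *Duality.* Take a real $f_0\in C_c^\infty(\Omega)$ with $\|f_0\|_2=1$. Let $f_t$ be the density obtained by pushing $f_0\,dx\,dv$ forward by the geodesic flow. It is supported in $\{|v|<3\}$ and solves
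$$\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v(Ff)=0,\qquad F=\chi_0(v)F_{g_a}(x,v),$$
where $\chi_0$ is a cutoff equal to $1$ on $B_3$. Since $\operatorname{div}_vF$ is bounded, $\|f_t\|_2\le C$ for $t\le1$.

With $\varrho_t^{kl}(x)=\int f_t\,v^kv^l\chi_0(v)\,dv$, we have
$$\int f_0\,I_Th=\int_0^T\!\!\int h_{kl}\,\varrho^{kl}_t\,dx\,dt.$$
Let $(\xi,\zeta)$ be dual to $(x,v)$, and write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. By Plancherel and Cauchy–Schwarz,
$$|\hat\varrho_t(\xi)|^2\le C\int\langle\zeta\rangle^{-3}|\hat f_t(\xi,\zeta)|^2\,d\zeta.$$
So it suffices to prove
$$\int_0^T\!\!\int_{\mathcal A\times\mathbb R^d}\lambda\langle\zeta\rangle^{-3}|\hat f_t|^2\le Cj.\tag{5.1}$$

*The multiplier.* Choose nonnegative $a\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $b\in C_c^\infty(\mathbb R^d)$, with $a=1$ on $\{\frac12\le|\xi|\le2\}$ and $b=1$ on $B_1$, both radial. Put
$$\mathsf m(\xi,\zeta)=a(\xi/\lambda)\,b(\zeta/\lambda)\,\frac{\xi\cdot\zeta}{|\xi|\langle\zeta\rangle}.$$
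We have
$$\xi\cdot\nabla_\zeta\frac{\xi\cdot\zeta}{|\xi|\langle\zeta\rangle}=|\xi|\,\frac{\langle\zeta\rangle^2-(\xi\cdot\zeta)^2/|\xi|^2}{\langle\zeta\rangle^3}\ge|\xi|\langle\zeta\rangle^{-3}.$$
Differentiating $b$ contributes a bounded term, and $\lambda\langle\zeta\rangle^{-3}\le1$ for $|\zeta|\ge\lambda$. Hence
$$\mathbf 1_{\mathcal A}(\xi)\,\lambda\langle\zeta\rangle^{-3}\le2\,\xi\cdot\nabla_\zeta\mathsf m+C.\tag{5.2}$$
Let $k$ be the convolution kernel of $\mathsf m$. It is real and even in $z=(x,v)$. The transport equation gives
$$\frac d{dt}\int\mathsf m|\hat f|^2=-\int(\xi\cdot\nabla_\zeta\mathsf m)|\hat f|^2-2\langle k*f,\operatorname{div}_v(Ff)\rangle.\tag{5.3}$$

*The force term.* Integrate by parts and use that $\nabla_vk$ is odd. The last term of (5.3) becomes
$$\iint\nabla_vk(z-z')\cdot\big(F(z)-F(z')\big)f(z)f(z')\,dz\,dz'.$$
By Lemma 3.2 and Young's inequality, its absolute value is at most
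$$C\int|\nabla_vk(x,v)|\,\big(|v|+\omega(|x|)\big)\,dx\,dv.\tag{5.4}$$

We can write $k=\sum_{l\le d}\lambda^d\alpha_l(\lambda x)\kappa_l(v)$, where the $\alpha_l$ are fixed Schwartz functions and $\hat\kappa_l=\zeta_l\langle\zeta\rangle^{-1}b(\zeta/\lambda)$. Splitting $\hat\kappa_l$ into its $j+1$ dyadic pieces gives
$$\int|\nabla\kappa_l|\le C\lambda,\qquad\int|v||\nabla\kappa_l|\le Cj.$$
Also $\int\lambda^d|\alpha_l(\lambda x)|\,\omega(|x|)\,dx\le Cj/\lambda$. So (5.4) is at most $Cj$.

Since $\mathsf m$ is bounded, integrating (5.3) in time and using (5.2) proves (5.1). ∎

**Proposition 5.2.** *The class $\mathcal M$ splits into at most $\exp(\varepsilon^{-2d/5}\log^C(1/\varepsilon))$ classes with the following property. For $M,M'$ in one class, there is a measurable $\Phi:M\to M'$ with*
$$\iint\big(|\Phi(x)\Phi(y)|-|xy|\big)^2\,d\mathrm{vol}(x)\,d\mathrm{vol}(y)\le C\varepsilon^2\log(1/\varepsilon).$$

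*Proof.* *The partition.* Choose $J$ with $2^{-5J/2}\asymp\varepsilon$. Refine the $\varepsilon$-matched classes so that each $g_a^{(J)}$ varies by at most $\varepsilon$ on $B_3$.

Since $g_a^{(J)}$ is bounded and band-limited, $|\partial^\alpha g_a^{(J)}|\le C2^{(J+1)|\alpha|}$ for every multi-index $\alpha$. On a cube of side $2^{-J}$, it is thus within $\varepsilon/4$ of a Taylor polynomial of degree $C\log(1/\varepsilon)$. Rounding the coefficients shows that the refinement takes at most $C2^{Jd}\log^{d+1}(1/\varepsilon)$ bits, as required.

*One inequality.* Let $x',y'$ correspond to $x,y$, and put $h_a=\sum_{j>J}P_j(g'_a-g_a)$. Choose $T\in\{1,\frac12,\frac14,\dots\}$ with $T/2<|xy|/m_0\le T$. Parametrize each piece $\gamma_k$ of Lemma 3.4 on $[0,T]$, so that its speed lies in $(\frac12,1]$. By concavity of the square root, its $g'_{a_k}$-length exceeds its $g_{a_k}$-length by at most $C\varepsilon+|I_Th_{a_k}(\gamma_k(0),\dot\gamma_k(0))|$. Therefore
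$$|x'y'|\le|xy|+C\varepsilon+W(x,y),\qquad W=\sum_k|I_Th_{a_k}(\gamma_k(0),\dot\gamma_k(0))|.$$

Restrict $\mathrm{vol}\otimes\mathrm{vol}$ to the pairs with a given $T$. The exponential map has bounded Jacobian up to the cut locus. Hence the initial vector of the geodesic has density at most $CT^d$ with respect to the Liouville measure on $TM$. The geodesic flow preserves this measure, so the same holds for the initial vector of each piece. Lemmas 5.1 and 3.2 now give
$$\iint W^2\le C\sum_TT^d\sum_a\|I_Th_a\|^2_{L^2(\Omega)}\le C\Big(\sum_{j>J}\sqrt j\,2^{-5j/2}\Big)^2\le C\varepsilon^2\log(1/\varepsilon).$$

*The other inequality.* By symmetry, $|xy|\le|x'y'|+C\varepsilon+W'(x',y')$, where $W'$ satisfies the same bound on $M'\times M'$. Define $\Phi(x)=\phi'_a\phi_a^{-1}(x)$, using the first $a$ with $x\in\phi_a(B_2)$. Then $\Phi_*\mathrm{vol}\le C\,\mathrm{vol}'$, so $W'(\Phi(x),\Phi(y))$ satisfies that bound on $M\times M$. ∎

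## 6. From entropy to distance estimates

*Proof of the upper bounds in Theorem 1.5.* We may assume that the rate in question is below any prescribed constant.

Take a smallest Gromov–Hausdorff $\varepsilon$-net of $\mathcal M$. Let the dictionary consist of the distance matrices of all $n$-tuples of grid points in manifolds of this net. The logarithm of its size is at most $H(\varepsilon)+Cn\log(1/\varepsilon)$, and one entry is uniformly within $C\varepsilon$ of $D$. Let $\mathcal B$ be the set of all pairs. By Lemma 2.1, with probability at least $1-e^{-t}$,
$$\|\hat D-\bar D\|^2_{\mathcal B}\le C\varepsilon^2+C\,\frac{H(\varepsilon)+n\log(1/\varepsilon)+t}{N}.\tag{6.1}$$

Take $\varepsilon=\delta$ and integrate the tail. If $d\ge5$, then $\delta^{-(d-1)/2}/N\le\delta^2$ because $\delta\ge N^{-2/(d+3)}$. If $d<5$, then $\delta^{-2d/5}\le\delta^{-2}\le n$. Since $n/N\le\delta^2$, Theorem 1.6 gives the bound for $\mathcal P$.

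For $\mathcal P_{\rm bd}$, build the dictionary from one representative of each class in Proposition 5.2. Round each $\Phi(X_i)$ to the grid. Since $\mu\le C_\mu\mathrm{vol}$, the resulting entry $f$ satisfies $\mathbb E\|f-D\|_{\mathcal B}^2\le C\varepsilon^2\log(1/\varepsilon)$. By Lemma 2.1, the squared risk is at most
$$\Big(\varepsilon^2+\frac{\varepsilon^{-2d/5}+n}N\Big)\log^C(1/\varepsilon).$$
Take $\varepsilon=\delta_{\rm bd}$. ∎

**Remark 6.1.** Inequality (6.1) holds for every configuration of points. Also, Sections 2–6 use the curvature only through a two-sided Ricci bound.

## 7. From mean-square error to maximal error

Put $\rho=\min\{r_0,r_p\}/100$, and let $e_{xy}$ be the unit vector at $x$ pointing towards $y$. The following lemma is proved in Appendix A.

**Lemma 7.1.** *Let $M\in\mathcal M$.*

(i) *If $0<|xy|\le5\rho$ and $|v|,|v'|\le|xy|/4$, then*
$$|\exp_x(v)\exp_y(v')|=|xy|-\langle v,e_{xy}\rangle-\langle v',e_{yx}\rangle+O\Big(\frac{|v|^2+|v'|^2}{|xy|}\Big).$$

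(ii) *There is a constant $\eta_0\in(0,\rho/16]$ such that, for any $x,x'$, all $z$ in some ball of radius $4\eta_0$ satisfy $\overline{|x'z|}-\overline{|xz|}\ge c|xx'|$.*

*Proof of the upper bound in Theorem 1.7.* Put
$$\varepsilon=\log n\,\big[(sn)^{-1/2}+N^{-1/(d+2)}\big],\qquad r=\sqrt\varepsilon.$$
We may assume that $\varepsilon$ is below any prescribed constant. Then
$$sn\varepsilon^2\ge\log^2n,\qquad N\varepsilon^{d+2}\ge\log^4n,\qquad nr^d\ge\log^2n,\qquad H(\varepsilon)\le\varepsilon^{-d/2}.\tag{7.1}$$

Split the vertices into five nearly equal parts. Let $V_0,V_1,V_2$ be three of them, and let $V_3$ be the union of the other two. Fix any constant $c'>0$. By Chernoff's bound on a net, with high probability every ball of radius $t\in[c'r,r_0]$ contains at least $cnt^d$ points of each part. Condition on such a configuration.

Each use of Lemma 2.1 or Bernstein's inequality below involves edges that were not used to construct its inputs. We take $t=20\log n$ in Lemma 2.1, so the total failure probability is $O(1/n)$.

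Apply (6.1) inside $V_0$ and inside $V_1$. This gives estimates $\tilde D$ with root-mean-square error $O(\varepsilon)$. Call an estimated row *good* if its root-mean-square error is $O(\varepsilon)$. Every ball of radius $\eta_0$ contains vertices of $V_0$ and of $V_1$ with good rows.

*Step 1: A proxy for distance.* This step follows an idea of [HJM25, HJM26a]. For $k\in V_0$, let $U_k=\{j\in V_0:\tilde D_{kj}\le2\eta_0\}$. If row $k$ is good, then $|U_k|\ge c_1n$, and all but $O(\varepsilon^2n)$ members of $U_k$ lie within $3\eta_0$ of $X_k$. For $i,i'\notin V_0$, let $\Delta(i,i')$ be a large constant times
$$\max_{k:\,|U_k|\ge c_1n}\ \frac1{s|U_k|}\Big|\sum_{j\in U_k}(Y_{ij}-Y_{i'j})\Big|.$$
Each average is within $\varepsilon$ of its mean. Consequently
$$D_{ii'}-C\varepsilon\le\Delta(i,i')\le C_0D_{ii'}+C\varepsilon.\tag{7.2}$$
The upper bound holds because $p$ is Lipschitz. For the lower bound, take a good row within $\eta_0$ of the centre of the ball in Lemma 7.1(ii). The exceptional members of $U_k$ change the mean by only $O(\varepsilon^2D_{ii'})$.

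Put $\rho_1=\rho/(20C_0)$ and $\rho_0=\rho_1/(4C_0)$. Call a pair *medium* if $\rho_1/2\le\Delta\le\rho$. Pairs at distance in $[\rho_1,10\rho_1]$ are medium, and medium pairs have distance in $[\rho_0,2\rho]$.

Fix a constant $\eta$ that is small in terms of $d,\rho_0,C_0$. For $i\in V_2$, define the *cell* $S_i=\{i'\in V_2:\Delta(i,i')\le\eta r\}$, and define cells in $V_3$ likewise. A cell $S_i$ has at least $cnr^d$ vertices, all within $2\eta r$ of $X_i$.

*Step 2: A good row in every cell.* For each cell $S\subset V_2$, fit the block $S\times V_1$ by least squares. An entry of the dictionary is specified by a manifold $M'$ in the Gromov–Hausdorff net, a bounded number of anchors $k_l\in V_1$, and grid points $z_l$ and $(x_i)_{i\in S}$ of $M'$. For $j\in V_1$, let $y_j\in M'$ minimize $\max_l\big|\overline{|y\,z_l|}-\tilde D_{k_lj}\big|$. The entry is $(|x_iy_j|)_{i,j}$.

For some $M'$ there is a map $\Phi$ from $M$ to the grid of $M'$ with distortion $O(\varepsilon)$ and $O(\varepsilon)$-dense image. Choose anchors with good rows that are $2\eta_0$-dense in $M$, and set $z_l=\Phi(X_{k_l})$ and $x_i=\Phi(X_i)$. Lemma 7.1(ii), applied in $M'$, gives
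$$|y_j\,\Phi(X_j)|\le C\varepsilon+C\max_l|\tilde D_{k_lj}-\bar D_{k_lj}|.$$
So this entry is within $O(\varepsilon)$ of $D$ in root mean square. By Lemma 2.1 and (7.1), the squared error of the fit is at most
$$C\varepsilon^2+C\,\frac{H(\varepsilon)+|S|\log n}{sn|S|}\le C\varepsilon^2.$$
Let $\mathcal L$ list the at most $n^2$ fitted rows. Every ball of radius $4\eta r$ contains a cell, and hence a vertex with a good row in $\mathcal L$.

*Step 3: Coordinates.* For $k\in V_1$, let $T_k=\{j\in V_1:\Delta(k,j)\le\eta\}$. This set has at least $cn$ vertices, all within $2\eta$ of $X_k$.

For $i\in V_3$, fit $\{i\}\times T_k$ using all combinations of $d+1$ rows of $\mathcal L$ with coefficients in $\varepsilon\mathbb Z\cap[0,1]$. This dictionary has size at most $n^C$. Let $\Psi_k(i)$ be the average of the fitted row.

Suppose $\rho_0/2\le D_{ik}\le3\rho$. In normal coordinates at $X_i$, take vertices with good rows near the corners of a regular simplex of circumradius $r$ centred at $0$. Their convex hull contains $0$. By Lemma 7.1(i), the corresponding combination approximates row $i$ on $T_k$ with root-mean-square error $O(\varepsilon)$. Lemma 2.1 gives
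$$\Psi_k(i)=\frac1{|T_k|}\sum_{j\in T_k}D_{ij}+O(\varepsilon).$$

Now fix $a\in V_3$. For $i\in V_3$ with $D_{ai}\le3r$, put $v_i=\exp_{X_a}^{-1}X_i$. Let $\Psi^a(i)=(\Psi_k(i)-\Psi_k(a))_k$, where $k$ ranges over the vertices of $V_1$ with $(a,k)$ medium. By Lemma 7.1(i), there is a linear map $L_a$ with
$$\|\Psi^a(i)-L_av_i\|_\infty\le C\varepsilon,\qquad\tfrac12|v|\le\|L_av\|_\infty\le|v|.\tag{7.3}$$
For the lower bound, take $X_k$ within $\eta$ of $\exp_{X_a}(2\rho_1v/|v|)$.

*Step 4: Medium distances.* Let $a,b\in V_3$ form a medium pair, and put $v'_j=\exp_{X_b}^{-1}X_j$. Consider the predictors
$$f(i,j)=t+\alpha\cdot\Psi^a(i)+\alpha'\cdot\Psi^b(j),\qquad t\in[\rho_0,2\rho],\quad\|\alpha\|_1,\|\alpha'\|_1\le2.$$
By (7.3) and Lemma 7.1(i),
$$f(i,j)-D_{ij}=u(v_i,v'_j)+O(\varepsilon),$$
where $u$ is affine and $u(0,0)=t-D_{ab}$. By (7.3) and the Hahn–Banach theorem, some predictor has $u=0$.

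Accept $f$ if the average of $Y_{ij}/s-p(f(i,j))$ is at most $C_1\varepsilon$ in absolute value on every block $S_{i_0}\times S_{j_0}$ with $i_0,j_0\in V_3$ and $\Delta(a,i_0),\Delta(b,j_0)\le r$. Each block has at least $cn^2\varepsilon^d$ pairs. By (7.1), the average of $Y_{ij}/s$ on it is within $\varepsilon$ of its mean. So a predictor with $u=0$ is accepted when $C_1$ is large.

For an accepted predictor, let $m$ be the maximum of $|u|$ on $\{|v|,|v'|\le r/(4C_0)\}$. Then $|\nabla u|\le4C_0m/r$. Since $\eta$ is small, $u$ has constant sign and $|u|\ge m/2$ on a block near the maximizer. Acceptance and (2.1) force $m\le C\varepsilon$. Thus the value $t$ of any accepted predictor is within $C\varepsilon$ of $D_{ab}$.

*Step 5: All distances.* We finish by chaining and by extending geodesics, as in [HJM25, HJM26a]. Repeat the construction for all ten choices of $V_3$. We obtain estimates $\check D$, with error at most $C_2\varepsilon$, on a set of pairs that includes all pairs at distance in $[\rho_1,10\rho_1]$.

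Let $D^+$ be the shortest-path distance for the weights $\check D+C_2\varepsilon$. Then $D^+\ge D$, and $D^+_{ab}\le D_{ab}+C\varepsilon$ whenever $D_{ab}\ge\rho_1$. This is immediate if $D_{ab}\le10\rho_1$. Otherwise, cut a minimizing geodesic into pieces of length in $[2\rho_1,4\rho_1]$, and move each cut point by at most $r$ to a sample point. The linear terms in Lemma 7.1(i) cancel.

Let $D^-_{ab}=\max_k|\check D_{ak}-\check D_{bk}|$, over those $k$ for which both estimates exist. Then $D^-\le D+C\varepsilon$. If $D_{ab}\le6\rho_1$, extend the geodesic from $X_a$ through $X_b$ by $2\rho_1$, and take $X_k$ within $r$ of its end. Lemma 7.1(i) gives $D^-_{ab}\ge D_{ab}-C\varepsilon$. The path through $k$ also shows that $D^+_{ab}\le6\rho_1$ when $D_{ab}<\rho_1$.

Output $D^-_{ab}$ if $D^+_{ab}\le6\rho_1$, and $D^+_{ab}$ otherwise. Clip all outputs to $[0,R_0]$, and output $0$ if a step is undefined. The failure event adds $O(1/n)$ to the risk. ∎

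## References

- [And90] M. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, *Invent. Math.* 102 (1990).
- [AL20] D. Arsénio and N. Lerner, An energy method for averaging lemmas, arXiv:2006.16058.
- [Che70] J. Cheeger, Finiteness theorems for Riemannian manifolds, *Amer. J. Math.* 92 (1970).
- [CC96] J. Cheeger and T. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, *Ann. of Math.* 144 (1996).
- [FILN20] C. Fefferman, S. Ivanov, M. Lassas and H. Narayanan, Reconstruction of a Riemannian manifold from noisy intrinsic distances, *SIAM J. Math. Data Sci.* 2 (2020).
- [FMR25] C. Fefferman, J. Marty and K. Ren, Recovering geodesic distances from noisy observations, arXiv:2511.13025.
- [GLZ15] C. Gao, Y. Lu and H. Zhou, Rate-optimal graphon estimation, *Ann. Statist.* 43 (2015).
- [HJM24] H. Huang, P. Jiradilok and E. Mossel, Reconstructing the geometry of random geometric graphs, 2024.
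- [HJM25] H. Huang, P. Jiradilok and E. Mossel, Reconstructing Riemannian metrics from random geometric graphs, arXiv:2511.05434.
- [HJM26a] H. Huang, P. Jiradilok and E. Mossel, Denoising distances beyond the volumetric barrier, arXiv:2604.00432.
- [HJM26b] H. Huang, P. Jiradilok and E. Mossel, Denoising distances in metric measure spaces, arXiv:2606.18301.
- [JLT20] P.-E. Jabin, H.-Y. Lin and E. Tadmor, Commutator method for averaging lemmas, arXiv:2003.05047.
- [KTV17] O. Klopp, A. Tsybakov and N. Verzelen, Oracle inequalities for network models and sparse graphon estimation, *Ann. Statist.* 45 (2017).
- [KT59] A. Kolmogorov and V. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, *Uspekhi Mat. Nauk* 14 (1959).
- [Pet16] P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.
- [Pis81] G. Pisier, Remarques sur un résultat non publié de B. Maurey, *Séminaire d'analyse fonctionnelle* (1980–81).
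- [Tsy09] A. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
- [YB99] Y. Yang and A. Barron, Information-theoretic determination of minimax rates of convergence, *Ann. Statist.* 27 (1999).

## Appendix A. Auxiliary geometric results

*Proof of Lemma 3.2.* In harmonic coordinates the Laplacian is $g^{kl}\partial_k\partial_l$. The components of $\tau_{ba}$ are bounded and harmonic, so interior Schauder estimates give the first claim.

In these coordinates, $g^{kl}\partial_k\partial_lg_{ij}+2\,\mathrm{Ric}_{ij}$ is a quadratic expression in $\partial g$ with bounded coefficients [Pet16, Chapter 11]. Let $u$ be an entry of $g_a-I$. It follows that $u$ is supported in $B_{11}$, that $\|u\|_{C^1}\le C$, and that
$$a^{kl}\partial_k\partial_lu=f,\qquad|f|\le C.$$
Here $a^{kl}$ is a Lipschitz, uniformly elliptic extension of $g^{kl}$ from $B_{11}$ to $\mathbb R^d$.

Fix $x$ and let $L=a^{kl}(x)\partial_k\partial_l$. Dividing the symbol of $P_j$ by that of $L$ gives $P_ju=4^{-j}K_j*Lu$. Here $K_j=2^{jd}K(2^j\cdot)$, and $K$ lies in a bounded set of Schwartz functions. Substitute
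$$Lu(y)=f(y)+\big(a^{kl}(x)-a^{kl}(y)\big)\partial_k\partial_lu(y)$$
and integrate by parts once. This gives
$$|K_j*Lu(x)|\le C\int\big(|K_j(z)|+|z||\nabla K_j(z)|\big)\,dz\le C,$$
which is the $L^\infty$ bound. For $|x|\ge20$, decay of the kernel of $P_j$ gives $|P_ju(x)|\le C4^{-j}|x|^{-d-2}$. The $L^2$ bound follows.

Since $P_jg_a$ is band-limited, $|\nabla P_jg_a|\le C2^{-j}$ and $|\nabla^2P_jg_a|\le C$. Summation gives the bounds on $g_a^{(J)}$, and also
$$|\nabla g_a(x)-\nabla g_a(y)|\le CJ|x-y|+C2^{-J}.$$
For $|x-y|<1/2$, take $2^{-J}\asymp|x-y|$. Otherwise use that $\nabla g_a$ is bounded. ∎

*Proof of Lemma 7.1.* For $0<|xy|\le10\rho$, the distance is smooth on $M\times M$ near $(x,y)$. Its Hessian has norm at most $C/|xy|$, by the second variation formula and Rauch comparison for Jacobi fields. Taylor's formula gives (i).

For (ii), if $|xx'|\ge\rho$, centre the ball at $x$. Otherwise extend the geodesic from $x'$ through $x$ by length $\rho$, and centre the ball at the endpoint $z_0$. As $y$ moves from $x$ to $x'$, the function $|yz_0|$ has derivative $1$. By the Hessian bound, $|yz|$ has derivative at least $1/2$ for $z\in B(z_0,4\eta_0)$, if $\eta_0$ is small. Integrate from $x$ to $x'$. ∎

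## Appendix B. Lower bounds

We use the standard two-point and Assouad arguments, and a shifted prior as in the van Trees inequality; see [Tsy09].

### B.1. Perturbed tori

Change units so that $\min\{R_0,r_p/2\}\ge20d^{3/2}$. Let $\mathbb T=\mathbb R^d/(20d\,\mathbb Z)^d$, with normalized Lebesgue measure $\nu$. For smooth $F\ge0$ with $\|F\|_{C^2}\le1$, let $|xy|_F$ be the distance of the metric $(1+F)^2I$.

These metrics have bounded curvature, volume bounded below, and diameter at most $20d^{3/2}$. By Cheeger's lemma [Che70], such bounds imply a lower bound on the injectivity radius, here depending only on $d$. So, under our condition on the parameters, each of these metrics together with any $\mu\ge\nu/2$ belongs to $\mathcal P$. With $\mu=\nu$ it belongs to $\mathcal P_{\rm bd}$.

For $t\le r_p/2$ we have $p(t)\ge c$ and $1-sp(t)\ge\ell_pt$. Hence, for $a,b\le r_p/2$, the squared Hellinger distance satisfies
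$$\mathrm{Hel}^2\big(\mathrm{Ber}(sp(a)),\mathrm{Ber}(sp(b))\big)\le Cs\,\frac{(a-b)^2}{\max\{a,b\}}.\tag{B.1}$$
Recall that $\mathrm{Hel}^2$ is subadditive over independent observations, and that $\mathrm{Hel}$ dominates total variation.

We also allow $s$ to be an integer larger than $1$. This means that we observe $s$ conditionally independent graphs of sparsity $1$ on the same points. Inequality (B.1) remains true for the $s$ copies of an edge. So does (6.1), by listing each pair $s$ times in Lemma 2.1.

Below, $w$ is small and $\alpha=\alpha(d)$ is a small constant. We write $\Sigma^t$ for the $t$-neighbourhood of a segment $\Sigma$. Put $L_w=\log(1/w)$ if $d=2$, and $L_w=1$ otherwise.

**Lemma B.1.** *Suppose $F\le2\alpha w^2$ and $|x-y|\le3d$. Then minimizing geodesics from $x$ to $y$ stay within $w$ of the segment $[x,y]$.*

*Suppose also that $|x-y|\ge1$, that $F'\le F$, and that $F-F'\ge\theta$ on $\Sigma^w$, where $\Sigma$ is the middle third of $[x,y]$. Then $|xy|_F\ge|xy|_{F'}+\theta/3$.*

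*Proof.* A minimizing geodesic has Euclidean length at most $(1+2\alpha w^2)|x-y|$. Its lift therefore joins $x$ to $y$ inside an ellipsoid with foci $x,y$, and stays within $C\sqrt\alpha\,w\le w$ of the segment. It has Euclidean length at least $1/3$ in $\Sigma^w$. So replacing $F$ by $F'$ shortens it by at least $\theta/3$. ∎

### B.2. The information carried by a tube

**Lemma B.2.** *Let $\Sigma$ be a segment of length at most $d$, and suppose $G=F-F'$ satisfies $0\le G\le\theta\mathbf 1_{\Sigma^{Cw}}$. Put $\mathcal E(x,y)=(|xy|_F-|xy|_{F'})^2/|xy|_F$, with $\mathcal E(x,x)=0$. Then:*

(a) *$\mathcal E\le C\theta^2$;*

(b) *$\int\mathcal E(x,y)\,d\nu(y)\le C\theta^2w^{d-1}$ if $x$ is at distance at least $1/3$ from $\Sigma$;*

(c) *$\iint\mathcal E\,d\nu\,d\nu\le C\theta^2w^dL_w$.*

*Proof.* Work in the metric given by $F'$, and let $\gamma$ be a minimizing geodesic from $x$ to $y$. Then
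$$0\le|xy|_F-|xy|_{F'}\le\int_\gamma G\le\theta|xy|_{F'}.$$
This gives (a), and also $\mathcal E\le\theta\int_\gamma G$.

For (b) we argue as in the segment inequality [CC96]. Let $\mathcal J(t,v)$ be the volume density in polar coordinates at $x$. Bishop's comparison gives $\mathcal J(t',v)\le Ct^{1-d}\mathcal J(t,v)$ for $t\le t'$ up to the cut locus. Hence
$$\int\!\!\int_\gamma G\,d\nu(y)\le C\int G(z)\,|xz|^{1-d}\,dz\le C\theta w^{d-1}.$$

For (c), use $\mathcal E\le(\int_\gamma G)^2/|xy|_{F'}$ and $\mathcal J(t,v)\le Ct^{d-1}$. These give
$$\iint\mathcal E\le C\int_{S\mathbb T}\Big(\int_0^{20d^{3/2}}G(\gamma_v(t))\,dt\Big)^2dv,$$
where $dv$ is the Liouville measure on the unit tangent bundle. Cut the time interval into boundedly many pieces, each shorter than the injectivity radius and so short that $\mathcal J(t,v)\ge ct^{d-1}$ on that scale. By Cauchy–Schwarz and invariance of the Liouville measure, the right side is at most
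$$C\iint G(z)G(z')\,|zz'|^{1-d}\,dz\,dz'.$$
The tube has volume at most $Cw^{d-1}$. Summing over dyadic shells about $z$ gives $\int_{\Sigma^{Cw}}|zz'|^{1-d}dz'\le CwL_w$. ∎

### B.3. Three obstructions

Say that a prior on $(M,\mu)$ *forces error* $\kappa$ if, for every pair $i<j$, every estimator of $D_{ij}$ errs by at least $c\kappa$ with probability at least $c$. The corresponding risks are then at least a constant times $\kappa$. By symmetry it suffices to consider $D_{12}$.

**Proposition B.3** (One vertex). *The flat torus with $\mu=\nu$ forces error $(sn)^{-1/2}$.*

*Proof.* Write $X_1=Z+\sigma\kappa e_1$, where $Z\sim\nu$, $\sigma$ is an independent fair bit, and $\kappa=\tau(sn)^{-1/2}$ with $\tau$ small. Reveal $Z,X_2,\dots,X_n$.

With probability at least $c$ we have $X_2-Z\in B(e_1,1/10)$, and then $\sigma$ changes $D_{12}$ by at least $\kappa/2$. Given such $Z$ and $X_2$, (B.1) bounds the squared Hellinger distance between the two cases by
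$$Cs\kappa^2\Big(1+n\int|Zy|^{-1}d\nu(y)\Big)\le C\tau^2.$$
So $\sigma$ cannot be tested with error probability below $1/3$. ∎

**Proposition B.4** (Disjoint tubes). *If $s\,(n^2w^{d+3}+nw^{(d+7)/2}+w^4)\le C$, then some prior on $\mathcal P$ forces error $w^2$.*

*Proof.* *The endpoints.* For a large constant $K=K(d)$, put
$$\mathsf A=\big(\sqrt w\,\mathbb Z^{d-1}\cap[0,1]^{d-1}\big)\times\{0\},\qquad\mathsf B=\Big(Kw\,\mathbb Z^{d-1}\cap\big[0,\tfrac{\sqrt w}{10d}\big]^{d-1}\Big)\times\{3\}.$$
Both sets have size of order $w^{-(d-1)/2}$.

Consider two distinct segments from $\mathsf A$ to $\mathsf B$ at a height in $[\frac12,\frac52]$. If their endpoints in $\mathsf A$ differ, they are at least $\sqrt w/6-\sqrt w/10$ apart. Otherwise they are at least $Kw/6$ apart. The slopes are bounded, so for large $K$ the middle third $\Sigma_{ab}$ of $[a,b]$ is more than $5w$ away from every other segment.

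*The prior.* Let $\tau\le\alpha$ be a small constant. Choose smooth functions $0\le F_{ab}\le\tau w^2$, equal to $\tau w^2$ on $\Sigma_{ab}^w$ and supported in $\Sigma_{ab}^{2w}$, with $\|F_{ab}\|_{C^2}\le C\tau$. Their supports are disjoint. With independent fair bits $\sigma_{ab}$, set
$$F=\sum_{a,b}\sigma_{ab}F_{ab},\qquad\mu=\tfrac12\nu+\tfrac14\mathrm{Unif}(\mathsf A)+\tfrac14\mathrm{Unif}(\mathsf B).$$
By Lemma B.1, flipping $\sigma_{ab}$ changes $|ab|_F$ by at least $\tau w^2/3$. It changes no other distance within $\mathsf A\cup\mathsf B$, because those geodesics miss the support of $F_{ab}$.

*Testing one bit.* With probability $1/16$, $X_1\in\mathsf A$ and $X_2\in\mathsf B$. Condition on $X_1=a$, $X_2=b$ and all bits except $\sigma_{ab}$, and reveal the other points. By Lemma B.2 with $\theta=\tau w^2$:

- a pair avoiding vertices $1,2$ has $\mathbb E\,\mathcal E\le C\theta^2\big(w^{d-1}+(|\mathsf A||\mathsf B|)^{-1}\big)\le C\theta^2w^{d-1}$;
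- a pair containing exactly one of them has $\mathbb E\,\mathcal E\le C\theta^2w^{(d-1)/2}$.

By (B.1), the squared Hellinger distance between the two values of $\sigma_{ab}$ is at most
$$Cs\theta^2\big(n^2w^{d-1}+nw^{(d-1)/2}+1\big)\le C\tau^2.$$
For small $\tau$, the bit cannot be tested with error probability below $1/3$. ∎

**Proposition B.5** (Independent bumps). *If $1/w$ is an integer and $s\,(n^2w^{d+5}L_w+nw^{d+4}+w^5)\le C$, then some prior on $\mathcal P_{\rm bd}$ forces error $w^{5/2}$.*

*Proof.* *The prior.* Take $\mu=\nu$. Let $(\psi_z)$ be a smooth partition of unity on $\mathbb T$, formed by translates over $w\mathbb Z^d$ of a fixed bump rescaled to width $w$. For a vector $\vartheta$ with entries in $[0,2]$, put
$$F_\vartheta=\alpha w^2\sum_z\vartheta_z\psi_z.$$
Let the $\vartheta_z$ be independent with density $2\sin^2(\pi t)$ on $[0,1]$.

*A shift.* With probability at least $c$, the flat distance between $X_1$ and $X_2$ lies in $[1,2]$. Condition on such values $x,y$, and let $\Sigma$ be the middle third of $[x,y]$.

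Let $v_z=1$ if the support of $\psi_z$ meets $\Sigma^w$, and $v_z=0$ otherwise. At most $C/w$ entries are nonzero. Put $\vartheta'=\vartheta+\tau\sqrt w\,v$, with $\tau$ a small constant, and write $D(\vartheta)=|xy|_{F_\vartheta}$. Lemma B.1 gives
$$D(\vartheta')-D(\vartheta)\ge\theta/3,\qquad\theta=\alpha\tau w^{5/2}.$$

*Comparing three laws.* Let $\mathbb P_0$ be the law of $(\vartheta,Y)$ when $Y$ is generated from $\vartheta$. Let $\mathbb P_1$ and $\mathbb P_2$ be the laws of $(\vartheta,Y)$ and $(\vartheta',Y)$ when $Y$ is generated from $\vartheta'$. By (B.1) and Lemma B.2,
$$\mathrm{Hel}^2(\mathbb P_0,\mathbb P_1)\le Cs\theta^2\big(n^2w^dL_w+nw^{d-1}+1\big)\le C\tau^2.$$
The laws $\mathbb P_0$ and $\mathbb P_2$ differ only by a shift of the prior. The square root of the prior density of each coordinate is Lipschitz on $\mathbb R$, so
$$\mathrm{Hel}^2(\mathbb P_0,\mathbb P_2)\le C\tau^2w\sum_zv_z\le C\tau^2.$$
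Choose $\tau$ so that both total variation distances are at most $0.1$.

The events $E=\{|\hat D_{12}-D(\vartheta)|<\theta/6\}$ and $E'=\{|\hat D_{12}-D(\vartheta')|<\theta/6\}$ are disjoint. Moreover
$$\mathbb P_0(E')\ge\mathbb P_1(E')-0.1=\mathbb P_2(E)-0.1\ge\mathbb P_0(E)-0.2.$$
Hence $\mathbb P_0(E)\le0.6$. ∎

### B.4. Final step

*Lower bounds in Theorem 1.5.* Proposition B.3 gives the term $(sn)^{-1/2}$. Since $N\ge(sn)^2$, this term dominates when $d\le5$.

For $d\ge6$, apply Proposition B.4 with $w=N^{-1/(d+3)}$, and Proposition B.5 with $w\asymp N^{-1/(d+5)}$. Their hypotheses hold because $sn\le\sqrt N$ and $nw\ge1$. ∎

*Lower bound in Theorem 1.6.* We use the correspondence between risk and entropy [YB99] in reverse. Take $p(t)=e^{-t}$ and $r_p=2R_0$. Suppose some prior forces error $\kappa$. Then (6.1), with $\varepsilon$ a small multiple of $\kappa$, yields
$$H(c\kappa)\ge c\,sn^2\kappa^2-Cn\log(1/\kappa).$$

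In Proposition B.4, take $n=\lceil w^{-(d-1)/2}\rceil$ and $s=\lceil w^{-4}\rceil$. This gives $H(cw^2)\ge cw^{-(d-1)}$.

In Proposition B.5, take $n=\lceil w^{-d/2}\rceil$ and $s=\lceil w^{-5}/L_w\rceil$. This gives $H(cw^{5/2})\ge cw^{-d}/L_w$.

Since $H$ is monotone, the bound follows. ∎

*Lower bound in Theorem 1.7.* Proposition B.3 suffices when $d\le4$. For $d\ge5$, let $w=N^{-1/(d+4)}$ and fix one pair $a,b$ from Proposition B.4. Compare $F=F_{ab}$ with $F'=0$. Following [HJM25], we place atoms at the two endpoints:
$$\mu=\big(1-\tfrac2n\big)\nu+\tfrac1n(\delta_a+\delta_b).$$
By Lemma B.2, the two joint laws of the points and the graph satisfy
$$\mathrm{Hel}^2\le Cs\tau^2w^4\big(n^2w^d+nw^{d-1}+1\big)\le C\tau^2.$$
Both atoms are sampled with probability at least $1/3$, and their distances in the two metrics differ by at least $\tau w^2/3$. For small $\tau$, every estimator therefore has maximal error at least $\tau w^2/6$ with probability at least $1/10$ under one of the two metrics. Together with Proposition B.3, this proves the bound. ∎
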